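\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}{3.5ex plus 1ex}{2ex}{\centering\normalfont\scshape}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}{3ex plus 1ex}{1.5ex}{\normalfont\itshape}}
\makeatother

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large\bfseries DIRECTIONAL ERRORS OF THE STEP-DOWN MAXIMUM TEST\\[2pt] UNDER ARBITRARY NORMAL DEPENDENCE}\\[10pt]
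Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Suppose that two-sided hypotheses about the means of correlated normal statistics are tested by the step-down maximum test, which underlies the methods of Westfall and Young and of Romano and Wolf, and that a sign is reported with each rejection. It has been an open question whether the probability of a false rejection or a wrong sign stays below the level $\alpha$. We show that it does not: for every $\alpha$ there is a covariance matrix, with unequal variances, for which the level is exceeded. We then prove that the worst case over all dimensions, means and covariance matrices is $\alpha(1+o(1))$ as $\alpha\to0$, a bound that also covers standardized statistics. For hypotheses tested in a fixed order we prove exact control, at every level and for every covariance matrix, with known or estimated variances.
\end{abstract}

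\section{Introduction}\label{sec:intro}

Let $X=(X_1,\dots,X_K)$ be a normal vector with unknown mean $\theta$ and known covariance matrix $\Sigma$, and suppose that the hypotheses $H_j:\theta_j=0$ are to be tested together. For a set $C$ of indices, let $t(C)$ be the upper $\alpha$-quantile of $\max_{j\in C}|X_j-\theta_j|$. The \emph{step-down maximum test} starts from $C_0=\{1,\dots,K\}$, iterates
\begin{equation}\label{eq:sd}
C_{i+1}=\{j\in C_i:\ |X_j|\le t(C_i)\},
\end{equation}
and rejects every hypothesis whose index is eventually removed. It rejects a true hypothesis with probability at most $\alpha$ \citep{MPG1976,RW2005a}. The step-down Dunnett test with known variance is a special case. It is also the large-sample form of the resampling procedures of \citet{WY1993}, \citet{RW2005a,RW2005b} and \citet{ABR2010}.

A rejection is almost always reported together with the conclusion that $\theta_j$ has the sign of $X_j$. We say that a \emph{directional error} occurs if one of these conclusions is false, either because $\theta_j=0$ or because the sign is wrong. We study
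\begin{equation}\label{eq:Psi}
\Psi(\alpha)=\sup_{K,\theta,\Sigma}\ \Prob\big(\text{the procedure \eqref{eq:sd} makes a directional error}\big).
\end{equation}
The usual proof of validity says nothing about $\Psi$. It may spend the whole level on the true hypotheses, while every false hypothesis can still receive a wrong sign.

The question whether stepwise tests control directional errors goes back to \citet{Shaffer1980}. She proved control for independent statistics under conditions on their laws and gave a counterexample with Cauchy statistics. \citet{Finner1999}, who calls it ``one of the most difficult problems'' concerning such tests, extended her theorem to a large class of closed procedures and to conditionally independent $t$-statistics. The later results of \citet{GR2015} and \citet{HS2024} also need independence or special dependence. Under arbitrary dependence one can test $2K$ one-sided hypotheses \citep{BHHS1986}, but the opposite tails of the rejected statistics must then still be paid for. \citet{WBT2013} examined closed procedures numerically. They found no excess in the usual multivariate $t$ applications, and some excess in closed tests of nearly collinear regression contrasts. For \eqref{eq:sd} with general $\Sigma$, we know of no earlier proof or disproof of $\Psi(\alpha)=\alpha$, and of no bound on $\Psi(\alpha)$ of order $\alpha$.

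Our main result is that
\begin{equation}\label{eq:main}
\Psi(\alpha)>\alpha\quad\text{for every }\alpha\in(0,1),\qquad\text{and}\qquad\lim_{\alpha\to0}\frac{\Psi(\alpha)}{\alpha}=1.
\end{equation}
The first statement (Section~\ref{sec:fail}) answers the question in the negative, and a single false hypothesis suffices. The second (Section~\ref{sec:first}) shows that the price of reporting signs is negligible relative to a small level, however many hypotheses there are and however they are correlated. Both statements carry over to resampled thresholds (Section~\ref{sec:resamp}). The counterexample has unequal variances, so it concerns unstudentized procedures, such as the basic method of \citet{RW2005b}. For equal variances we obtain the limit in \eqref{eq:main}, but we do not decide whether control is exact.

One step in the upper bound resembles an idea of \citet{Zinovev2026}, who uses it to construct confidence regions for a mean. He writes a sign-flipped mean as a residual term plus a multiple $\bar\eps$ of the unknown estimation error, and bounds that error by the very quantity under study. The resulting inequality solves to a residual term divided by $1-|\bar\eps|$. We apply a similar step to two correlated copies of the noise, both of which lead to a directional error, with their correlation $\rho$ in the place of $|\bar\eps|$. It forces the residual of one copy given the other into the rejection region of a valid test. This gives an inequality in which the square of an error probability is bounded by a small multiple of the same probability.

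Finally, Section~\ref{sec:fixed} treats hypotheses that are tested at the full level in a prescribed order, as is common in clinical trials. \citet{GGR2019} proved directional control for two normal statistics, and for more than two under restrictions on their dependence. We remove these restrictions. All proofs are given in the Supplement.

\section{Notation}\label{sec:notation}

\subsection{Data and false claims}

We assume that $\Sigma_{jj}>0$ for all $j$, and we allow $\Sigma$ to be singular. Write $X_j=\theta_j+v_j\cdot G$, where $G$ has the standard normal law $\gamma$ on $\R^K$. Events are identified with sets of values of $G$, and all sets below are measurable. Let $\bPhi$ be the standard normal tail function, and define $c$ and $z$ by
\[ \bPhi(c)=\alpha/2,\qquad \bPhi(z)=\alpha. \]

A \emph{claim} is a pair $a=(j,\omega)$ with $\omega\in\{\pm1\}$, and it asserts that $\omega\theta_j>0$. Let $\mathcal A$ be the set of false claims. It has two elements for each true hypothesis and one for each false hypothesis. For $a=(j,\omega)\in\mathcal A$ we put
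\[ v_a=\omega v_j,\qquad\sigma_a=|v_j|,\qquad\delta_a=|\theta_j|,\qquad W_a(x)=v_a\cdot x-\delta_a, \]
so that $W_a(G)=\omega X_j$. The largest statistic in favour of a false claim is $h(x)=\max_{a\in\mathcal A}W_a(x)$.

\subsection{The final threshold as a fixed point}

For nonempty $C$, the distribution function of $\max_{j\in C}|v_j\cdot G|$ is continuous and strictly increasing on $[0,\infty)$. With $t(\emptyset)=0$, the map $t$ is nondecreasing, and $t(\{j\})=c|v_j|$. Let $C(u)=\{j:|X_j|\le u\}$ and
\begin{equation}\label{eq:T}
T=\sup\{u\ge0:\ u\le t(C(u))\}.
\end{equation}

\begin{lemma}\label{lem:fix}
The procedure \eqref{eq:sd} rejects $H_j$ if and only if $|X_j|>T$. Hence the event of a directional error is $E=\{h>T\}$.
\end{lemma}

For $y\in E$, the \emph{leader} of $y$ is the first claim $a$, in some fixed order, with $W_a(y)=h(y)$. We describe it by the standardized quantities
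\begin{equation}\label{eq:esd}
e(y)=\frac{v_a}{\sigma_a},\qquad s(y)=\frac{h(y)}{\sigma_a},\qquad d(y)=\frac{\delta_a}{\sigma_a},\qquad b(y)=e(y)\cdot y=s(y)+d(y).
\end{equation}
Thus the noise $b$ in the direction $e$ has overcome a mean of size $d$ and produced a statistic of size $s$.

\section{Failure of exact control}\label{sec:fail}

A false hypothesis affects the error probability in two ways. It may receive a wrong sign, which adds errors. It may also remain unrejected and keep the threshold high, which prevents some rejections of true hypotheses. We construct an example in which the second effect disappears and the first does not.

\subsection{An example with four hypotheses}

Let $U$ and $V$ be independent standard normal variables. Choose $A$ and $c_0$ with $\Prob(|V|\le A,\,|U|\le c_0)>1-\alpha$. Then choose $L>2c_0/c$ so large that the rhombus $\mathcal D=\{|V|+|U|/L\le A\}$ satisfies the inequality in
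\begin{equation}\label{eq:rhomb}
\Prob(\mathcal D,\ |U|\le c_0)>1-\alpha,\qquad\Prob(\mathcal D,\ |V|\le B)=1-\alpha.
\end{equation}
The equation defines $B\in[c,A)$, and we set $\mu=c_0+L(A-B)$.

\begin{proposition}\label{prop:four}
Let $X-\theta=(U,\,V+U/L,\,V-U/L,\,V)$. Reject $H_1$ if $|X_1|>c_0$, reject $H_j$ if $|X_j|>A$ for $j=2,3$, and reject $H_4$ if $H_1$ is rejected and $|X_4|>B$. For every $\theta\in\R^4$, a true hypothesis is rejected with probability at most $\alpha$. For $\theta=(\mu,0,0,0)$, a directional error occurs with probability at least $\alpha+\pi_\alpha$, where
\[ \pi_\alpha=\Prob(\mathcal D,\ |V|\le B,\ U<-c_0-\mu)>0. \]
\end{proposition}

The test of $H_4$ adds errors only at the two tips of the rhombus that lie on the $V$-axis. There $|U|$ is bounded, and $H_1$ is always rejected. The wrong sign occurs near a third tip.

\subsection{A common threshold}

Proposition~\ref{prop:four} lowers one critical value and keeps the others, whereas \eqref{eq:sd} lowers all of them together. To imitate it, we replace $X_4$ by many statistics of small variance, whose maximum reacts to a very small change of the threshold. Let $Z_1,\dots,Z_n$ be further independent standard normal variables, let $\ell_n=\sqrt{2\log n}$, and put
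\begin{equation}\label{eq:example}
X_1=\frac{U+\mu}{c_0},\quad X_2=\frac{V+U/L}{A},\quad X_3=\frac{V-U/L}{A},\quad X_{3+i}=\frac{V+Z_i}{\ell_n}\quad(1\le i\le n).
\end{equation}

\begin{theorem}\label{thm:fail}
Let $\alpha\in(0,1)$. For the statistics \eqref{eq:example}, the procedure \eqref{eq:sd} satisfies $\liminf_{n\to\infty}\Prob(E)\ge\alpha+\pi_\alpha$. In particular $\Psi(\alpha)>\alpha$, and this remains true if the supremum in \eqref{eq:Psi} is restricted to positive definite $\Sigma$.
\end{theorem}

\section{Control to first order}\label{sec:first}

The excess in Theorem~\ref{thm:fail} comes from one false hypothesis. With many false hypotheses and many steps, such contributions might accumulate. The next theorem rules this out at the order of $\alpha$.

\begin{theorem}\label{thm:first}
We have $\Psi(\alpha)/\alpha\to1$ as $\alpha\to0$. In particular, $\Psi(\alpha)/\alpha$ is bounded on $(0,1)$.
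\end{theorem}

Consequently, directional errors are controlled at level $\alpha$ if \eqref{eq:sd} is run at a level $\alpha'=\alpha(1-o(1))$ that depends on $\alpha$ only. We now state the steps of the proof. Every term $o(\alpha)$ refers to $\alpha\to0$ and is uniform in $K$, $\theta$, $\Sigma$ and in the sets and vectors involved.

\subsection{Retained claims}

Let $x\in E$ and $u\ge h(x)$. We call $a\in\mathcal A$ \emph{retained at} $(x,u)$ if $W_a(x)\ge-\max(u,c\sigma_a)$, and we put
\[ S(x,u)=\{w\in\R^K:\ |v_a\cdot w|\ge u\text{ for some }a\text{ retained at }(x,u)\}. \]
This set is symmetric, by which we mean that it equals its reflection in the origin.

\begin{lemma}\label{lem:ret}
For $x\in E$ and $u\ge h(x)$ we have $\gamma(S(x,u))\le\alpha$. Moreover, $s(x)\ge c$.
\end{lemma}

If $y\in E$ has $h(y)\ge u$ and its leader is retained at $(x,u)$, then $y\in S(x,u)$. If all leaders were retained, a point $x$ at the lowest value of $h$ would therefore give $\gamma(E)\le\alpha$. The difficulty is that a hypothesis which receives a wrong sign at $y$ may have been rejected with the correct sign at $x$.

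\subsection{A self-bounding inequality}

To make retention likely, we correlate the two points. Let $x$ and $w$ be independent with law $\gamma$, and let
\begin{equation}\label{eq:pair}
y=\rho x+\tau w,\qquad0\le\rho<1,\qquad\tau=\sqrt{1-\rho^2}.
\end{equation}
Suppose that $x,y\in E$ and $h(x)\le h(y)$, and write $e,s,d,b$ for the quantities \eqref{eq:esd} at $y$. The leader $a$ of $y$ satisfies $W_a(x)\le h(x)\le W_a(y)$, that is, $e\cdot x\le b$. Hence $b\le\rho b+\tau\,e\cdot w$, and solving this inequality gives
\begin{equation}\label{eq:self}
b\le\frac{\tau\,e\cdot w}{1-\rho}.
\end{equation}
This step resembles the one in \citet[\S4.1]{Zinovev2026}. We combine it with a count of ordered pairs, of the kind used for the jackknife+ by \citet{BCRT2021}.

\begin{lemma}\label{lem:pair}
Let $F\subseteq E$, and suppose that $(\rho b-d+c)/\tau\ge r$ on $F$. For $x\in F$, let $A_x$ be the set of $w$ such that $y=\rho x+\tau w$ lies in $F$, satisfies $h(y)\ge h(x)$, and has a leader that is retained at $(x,h(x))$. Then
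\[ \gamma(F)\le2\sup_{x\in F}\gamma(A_x)+2\bPhi(r). \]
\end{lemma}

A large $\rho$ makes the second term small, while by \eqref{eq:self} a small $\rho$ pushes $A_x$ deep into $S(x,h(x))$. When $d/s$ is bounded away from zero, both can be achieved at once.

\begin{lemma}\label{lem:far}
For every fixed $\kappa\in(0,1)$, we have $\gamma(\{y\in E:\ d(y)>\kappa s(y)\})=o(\alpha)$.
\end{lemma}

\subsection{Covering the remaining errors}

Fix $\zeta=1/k$ with an integer $k\ge4$, and put
\begin{equation}\label{eq:N}
\eps=\zeta^2/2000,\qquad N=\{y\in E:\ d(y)\le\eps\,s(y)/100\}.
\end{equation}
From here on, the terms $o(\alpha)$ may depend on $\zeta$. On $N$, the failure of retention is essentially confined to one distant half-space.

\begin{lemma}\label{lem:cover}
For every $F\subseteq N$ there are a symmetric set $S$ with $\gamma(S)\le\alpha$ and a vector $m$, which is zero or has length one, such that
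\begin{enumerate}[label=(\roman*)]
\item $\gamma\big(\{y\in F\setminus S:\ m\cdot y\ge-(1-15\eps)c\}\big)\le\zeta\alpha+\zeta\gamma(F)+o(\alpha)$,
\item if $m\ne0$, then $\gamma\big(\{y\in F:\ m\cdot y>(1-\eps)c\}\big)\ge\zeta^2\alpha$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:first} follows from two applications of this lemma. They produce two sets of measure at most $\alpha$, which at first suggests the bound $2\alpha$. But the sets are symmetric, and they can be chosen so that nearly every error is counted twice, either by both sets or by one set together with its reflection.

\subsection{Resampled thresholds}\label{sec:resamp}

In practice the statistics are only approximately normal, and $t(C)$ is estimated by the bootstrap, by permutations or by sign flips. For fixed $K$ this does not change the conclusions.

\begin{proposition}\label{prop:resamp}
Let $K$ be fixed, let $\theta^{(n)}$ be any sequence in $\R^K$, and let $X^{(n)}-\theta^{(n)}$ converge in law to $N(0,\Sigma)$. Apply \eqref{eq:sd} to $X^{(n)}$ with random thresholds $\hat t_n(C)$ that converge in probability to $t(C)$ for each $C$. Then the upper limit of the probability of a directional error is at most $\Psi(\alpha)$. If $\theta^{(n)}=\theta$ for all $n$, this probability converges to $\Prob(E)$.
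\end{proposition}

\section{Testing in a fixed order}\label{sec:fixed}

If $\Sigma_{11}\gg\Sigma_{22}\gg\cdots$, then $t(C)$ is governed by the first index in $C$, and \eqref{eq:sd} approaches the \emph{fixed-sequence procedure}. This procedure tests $H_1,H_2,\dots$ in turn, each by a two-sided test of level $\alpha$, and stops at the first hypothesis that it does not reject.

\citet{GGR2019} show that under unrestricted dependence the levels $\alpha/2^{j-1}$ control directional errors and that none of them can be raised. For normal statistics they justify the constant level $\alpha$ when $K=2$. For larger $K$ they assume independence, or positive regression dependence together with further conditions. No such assumption is needed.

\begin{theorem}\label{thm:fixed}
Let $X\sim N(\theta,\Sigma)$, $\alpha\in(0,1)$ and $\nu\in\{1,2,\dots\}$. The fixed-sequence procedure makes a directional error with probability at most $\alpha$ for each of the following choices of test statistics.
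\begin{enumerate}[label=(\alph*)]
\item $X_j/\sqrt{\Sigma_{jj}}$, with the normal critical value.
\item $X_j/\sqrt{\Sigma_{jj}\chi^2_\nu/\nu}$, with the $t_\nu$ critical value, where the common variable $\chi^2_\nu$ is independent of $X$.
\item $X_j/\hat\Sigma_{jj}^{1/2}$, with the $t_\nu$ critical value, where $\nu\hat\Sigma$ is independent of $X$ and has the Wishart law with scale $\Sigma$ and $\nu$ degrees of freedom.
\end{enumerate}
\end{theorem}

Part (b) covers arbitrary contrasts in a normal linear model, and part (c) covers $t$-tests for several endpoints with unknown covariance matrix. The reason for the theorem is geometric. The sets on which different false claims are the first to be made lie at distance at least $2c$ from one another, and the isoperimetric inequality limits the total measure of such sets.

\section{Discussion}\label{sec:discussion}

The step-down maximum test does not control directional errors exactly, but it does so to first order in the level, uniformly over all normal models. The counterexample needs a very large number of hypotheses and its excess is tiny. It rules out an exact general theorem, and it does not indicate a failure in ordinary use.

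Three questions remain open. The first is exact control for equal variances, which includes the step-down Dunnett test. Our example does not extend to that case, because it uses statistics of very different scales. The second is the order of $\Psi(\alpha)-\alpha$. The proof of Theorem~\ref{thm:first} gives no useful numerical bound at $\alpha=0.05$. The third is the analogue of Theorem~\ref{thm:first} for $t$-statistics with a fixed number of degrees of freedom.

\section*{Statement on AI use}

This article, including its proofs, was written by the AI assistant Claude (Anthropic). It has not been refereed.

\clearpage
\appendix
\begin{center}
{\large\bfseries SUPPLEMENT TO ``DIRECTIONAL ERRORS OF THE STEP-DOWN\\[2pt] MAXIMUM TEST UNDER ARBITRARY NORMAL DEPENDENCE''}
\end{center}

\section{Proofs for Sections~\ref{sec:notation} and~\ref{sec:fail}}

\subsection*{Proof of Lemma~\ref{lem:fix}}

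The numbers $t_i=t(C_i)$ are nonincreasing, so $C_{i+1}=C(t_i)$ by induction. Their final value satisfies $t_\infty=t(C(t_\infty))$, which gives $T\ge t_\infty$.

Conversely, let $u\le t(C(u))$. Then $u\le t_0$, and $u\le t_i$ implies $u\le t(C(u))\le t(C(t_i))=t_{i+1}$. Thus $T=t_\infty$, and the final set is $C(T)$. A false claim $a$ is made exactly when $W_a>T$. \qed

\subsection*{Proof of Proposition~\ref{prop:four}}

Note that $\mathcal D=\{|V+U/L|\le A,\ |V-U/L|\le A\}$. If $\theta_1=0$, no true hypothesis is rejected on $\mathcal D\cap\{|U|\le c_0\}$, because $H_4$ is not tested there. If $\theta_1\ne0$, none is rejected on $\mathcal D\cap\{|V|\le B\}$. The first statement follows from \eqref{eq:rhomb}.

Now let $\theta=(\mu,0,0,0)$, and consider the disjoint events
\[ \Omega_1=\mathcal D^c,\qquad\Omega_2=\mathcal D\cap\{|V|>B\},\qquad\Omega_3=\mathcal D\cap\{|V|\le B,\ U<-c_0-\mu\}. \]
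On $\Omega_1$, one of $H_2$ and $H_3$ is rejected. On $\Omega_2$ we have $|U|<L(A-B)$, so $U+\mu>c_0$, and both $H_1$ and $H_4$ are rejected. On $\Omega_3$, the hypothesis $H_1$ is rejected with the wrong sign.

By \eqref{eq:rhomb}, $\Prob(\Omega_1\cup\Omega_2)=\alpha$. Since $LB\ge Lc>2c_0$, we have $c_0+\mu=2c_0+L(A-B)<LA$. Hence $\Omega_3$ contains a neighbourhood of each point $(U,0)$ with $-LA<U<-c_0-\mu$, and $\pi_\alpha=\Prob(\Omega_3)>0$. \qed

\subsection*{Proof of Theorem~\ref{thm:fail}}

The true hypotheses are those in $I_0=\{2,\dots,n+3\}$. Let $M_n=\max_{1\le i\le n}|X_{3+i}|$. Both $\max_iZ_i-\ell_n$ and $\min_iZ_i+\ell_n$ tend to zero in probability, so
\begin{equation}\label{eq:Mn}
\ell_n(M_n-1)=\max_i|V+Z_i|-\ell_n\to|V|\quad\text{in probability}.
\end{equation}
As $\mathcal D=\{\max(|X_2|,|X_3|)\le1\}$, it follows that for every $\beta>0$
\[ \Prob\Big(\max_{j\in I_0}|X_j|\le1+\beta/\ell_n\Big)\to\Prob(\mathcal D,\ |V|\le\beta). \]
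The limit is strictly increasing in $\beta\in(0,A)$ and equals $1-\alpha$ at $B$. Therefore
\begin{equation}\label{eq:tI0}
\ell_n\big(t(I_0)-1\big)\to B.
\end{equation}
For every $\eta>0$, the inequality in \eqref{eq:rhomb} and $M_n\to1$ show that $t(C_0)\le1+\eta$ for large $n$. Since $t(C_0)\ge t(I_0)$, we get $t(C_0)\to1$.

We now go through the events $\Omega_1,\Omega_2,\Omega_3$ of the preceding proof. Each of the following conclusions holds outside a set whose probability tends to zero.

On $\Omega_1$ we have $\max(|X_2|,|X_3|)>1$, and a true hypothesis is rejected in the first step. On $\Omega_3$ we have $X_1<-1$, and $H_1$ is rejected in the first step with the wrong sign.

On $\Omega_2$ we have $X_1>1$, so $H_1$ is rejected in the first step. Either a true hypothesis is rejected with it, or $C_1=I_0$. In the latter case, $|V|>B$, \eqref{eq:Mn} and \eqref{eq:tI0} give $M_n>t(I_0)$, and a true hypothesis is rejected in the second step. This proves that $\liminf_n\Prob(E)\ge\alpha+\pi_\alpha$.

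Finally, fix $n$ with $\Prob(E)>\alpha$ and add independent $N(0,\lambda)$ noise to each statistic. As $\lambda\to0$, the statistics and all the thresholds converge. The outcome depends on finitely many comparisons of $\pm X_j$ with $t(C)$, and ties have probability zero. Hence $\Prob(E)>\alpha$ persists for small $\lambda>0$. \qed

\section{Proofs for Section~\ref{sec:first}}

We may assume that $\alpha<1/2$, so that $0<z<c$. As $\alpha\to0$, we have $z/c\to1$ and $\alpha=\exp\{-(1+o(1))c^2/2\}$. In particular, $\exp(-\lambda^2c^2/2)$ and $\bPhi(\lambda c)$ are $o(\alpha)$ for each fixed $\lambda>1$. A change of variable in the normal integral gives
\begin{equation}\label{eq:tail}
\bPhi(u+r)\le\bPhi(u)\exp(-ur-r^2/2),\qquad r\ge0.
\end{equation}

We use two known inequalities. The Gaussian isoperimetric inequality \citep{Borell1975,ST1978} says that the $r$-neighbourhood of a set of measure $\bPhi(u)$ has measure at least $\bPhi(u-r)$. Let $S^{-r}$ be the set of centres of open balls of radius $r$ that are contained in $S$. The inequality and Lemma~\ref{lem:ret} give
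\begin{equation}\label{eq:iso}
\gamma\big(S(x,u)^{-r}\big)\le\bPhi(z+r).
\end{equation}
We apply this through the following consequence of the definitions. If $y\in E$ and its leader is retained at $(x,u)$, then
\begin{equation}\label{eq:deep}
e(y)\cdot w\ge\frac{u\,s(y)}{h(y)}+r\quad\Longrightarrow\quad w\in S(x,u)^{-r}.
\end{equation}

The reverse hypercontractive inequality of \citet{Borell1982} says that $\|Qf\|_{-1}\ge\|f\|_{1/2}$ for $f\ge0$, where $Qf(x)$ is the conditional mean of $f(y)$ given $x$ for the pair \eqref{eq:pair} with $\rho=1/2$. As in \citet{MORSS2006}, the reverse H\"older inequality then gives, for this pair and all sets $D$ and $F$,
\begin{equation}\label{eq:rev}
\Prob(x\in D,\ y\in F)\ge\gamma(D)^2\gamma(F)^2.
\end{equation}

\subsection*{Proof of Lemma~\ref{lem:ret}}

Evaluate $X$, $C(\cdot)$ and $T$ at $G=x$. Since $u>T$, the definition \eqref{eq:T} gives $t(C(u'))<u'$ for all $u'\ge u$.

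Let $a=(j,\omega)\in\mathcal A$ with $j\notin C(u)$. As $W_a(x)\le h(x)\le u$, we have $W_a(x)=-|X_j|<-u$. Taking $u'=|X_j|$, we also get $c\sigma_a=t(\{j\})\le t(C(u'))<|X_j|$. Thus $a$ is not retained.

So all retained claims have their index in $C(u)$, and $u>t(C(u))$ gives $\gamma(S(x,u))\le\alpha$. The leader $a$ of $x$ has its index in $C(h(x))$, so $c\sigma_a\le t(C(h(x)))<h(x)$. \qed

\subsection*{Proof of Lemma~\ref{lem:pair}}

The vector $w'=\tau x-\rho w$ has law $\gamma$, is independent of $y$, and satisfies $x=\rho y+\tau w'$. If $x,y\in E$ and the leader of $y$ is not retained at $(x,u)$, then $e\cdot x<d-c$, that is,
\begin{equation}\label{eq:lost}
-e\cdot w'>\frac{\rho b-d+c}{\tau}.
\end{equation}
Given $y$, the left-hand side is standard normal.

The pair $(x,y)$ has the law of $(\sqrt\rho\,g_0+\sqrt{1-\rho}\,g_1,\ \sqrt\rho\,g_0+\sqrt{1-\rho}\,g_2)$, with independent $g_i$ of law $\gamma$. It is therefore exchangeable, and conditioning on $g_0$ shows by Jensen's inequality that $\Prob(x,y\in F)\ge\gamma(F)^2$. Splitting according to whether the leader of $y$ is retained at $(x,h(x))$, we obtain
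\[ \tfrac12\gamma(F)^2\le\Prob\big(x,y\in F,\ h(x)\le h(y)\big)\le\gamma(F)\sup_{x\in F}\gamma(A_x)+\gamma(F)\bPhi(r). \]
Division by $\gamma(F)$, if it is positive, completes the proof. \qed

\subsection*{Proof of Lemma~\ref{lem:far}}

For $q>1$, let $\Gamma(q)=(q-1)^2/(8q)$ and
\[ F_q=\Big\{y\in E:\ q+\tfrac18(q-1)^2\le\frac{b(y)}{s(y)}\le q+\tfrac38(q-1)^2\Big\}. \]
We apply Lemma~\ref{lem:pair} to $F_q$ with $\rho=(q^2-1)/(q^2+1)$. For this value, $(1-\rho)/\tau=1/q$ and $1/\tau=1+4\Gamma(q)$. On $F_q$, using $s\ge c$,
\[ \frac{\rho b-d+c}{\tau}=\frac{s+c}{\tau}-\frac bq\ge c+\big(1+4\Gamma(q)\big)s-\big(1+3\Gamma(q)\big)s\ge c+\Gamma(q)c. \]
For $w\in A_x$, inequality \eqref{eq:self} gives $e\cdot w\ge b/q\ge s+\Gamma(q)c$. By \eqref{eq:deep} with $u=h(x)$, \eqref{eq:iso} and \eqref{eq:tail},
\begin{equation}\label{eq:Fq}
\gamma(F_q)\le2\bPhi\big(z+\Gamma(q)c\big)+2\bPhi\big(c+\Gamma(q)c\big)\le3\alpha\exp\big(-\Gamma(q)z^2\big).
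\end{equation}

Take $q_i=1+\kappa/2+i\kappa^2/64$ for $i\ge0$. The interval that defines $F_{q_0}$ begins below $1+\kappa$. Consecutive intervals overlap, because
\[ q_{i+1}-q_i\le\tfrac1{16}(q_i-1)^2,\qquad(q_{i+1}-1)^2\le2(q_i-1)^2. \]
Hence the sets $F_{q_i}$ cover $\{y\in E:b/s>1+\kappa\}$, which is the set in the lemma. The numbers $\Gamma(q_i)$ are positive and grow linearly in $i$. So $\sum_i\exp(-\Gamma(q_i)z^2)\to0$ as $z\to\infty$ by dominated convergence, and the lemma follows from \eqref{eq:Fq}. \qed

\subsection*{Two technical lemmas}

We split the set $N$ of \eqref{eq:N} into $N^{\rm lo}=N\cap\{s\le100c\}$ and $N^{\rm hi}=N\cap\{s>100c\}$. On $N^{\rm lo}$ we have $d\le\eps c$. The first lemma shows that an error in $N^{\rm lo}$ whose leader points nearly in a given direction usually lies far out in that direction.

\begin{lemma}\label{lem:cone}
For every unit vector $m$,
\[ \gamma\big(\{y\in N^{\rm lo}:\ e(y)\cdot m\ge1-4\eps,\ \ m\cdot y\le(1-15\eps)c\}\big)=o(\alpha). \]
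\end{lemma}

\begin{proof}
Since $\bPhi(2c)=o(\alpha)$, it suffices to treat the part $F$ of this set on which $m\cdot y\ge-2c$. We apply Lemma~\ref{lem:pair} with $\rho=\eps/50$. On $F$,
\[ (\rho b-d+c)/\tau\ge c+\eps s/100\ge(1+\eps/100)c, \]
so the second term in that lemma is $o(\alpha)$.

Let $x\in F$ and $w\in A_x$. By \eqref{eq:self}, $e\cdot w\ge(1-\rho)s\ge s-2\eps c$, and hence $e\cdot(w+cm)\ge s+(1-6\eps)c$. By \eqref{eq:deep}, the translate $A_x+cm$ is contained in $S(x,h(x))^{-(1-6\eps)c}$. Once $z\ge(1-\eps)c$, inequalities \eqref{eq:iso} and \eqref{eq:tail} give
\[ \gamma(A_x+cm)\le\alpha\exp\big\{-(1-7\eps)c^2-(\tfrac12-6\eps)c^2\big\}. \]
On the other hand, since $1/\tau\le1+\rho$,
\[ m\cdot w=\frac{m\cdot y-\rho\,m\cdot x}{\tau}\le\frac{(1-15\eps+2\rho)c}{\tau}\le(1-14\eps)c. \]
The ratio of the normal densities at $w$ and $w+cm$ is $\exp(c\,m\cdot w+c^2/2)$. Therefore
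\[ \gamma(A_x)\le\exp\big\{(\tfrac32-14\eps)c^2\big\}\,\gamma(A_x+cm)\le\alpha\exp(-\eps c^2)=o(\alpha).\qedhere \]
\end{proof}

The second lemma shows that errors in $N^{\rm hi}$ rarely have a value of $h$ far above that of other errors.

\begin{lemma}\label{lem:high}
Let $D\subseteq E\cap\{h\le u\}$ with $\gamma(D)\ge\zeta\alpha$. Then $\gamma(N^{\rm hi}\cap\{h>10u\})=o(\alpha)$.
\end{lemma}

\begin{proof}
Let $F=N^{\rm hi}\cap\{h>10u\}$, take $\rho=1/2$ in \eqref{eq:pair}, and suppose that $x\in D$ and $y\in F$. By \eqref{eq:self},
\[ e\cdot w\ge s/2\ge s/10+40c\ge u\,s/h(y)+40c. \]
If the leader of $y$ is retained at $(x,u)$, then $w\in S(x,u)^{-40c}$ by \eqref{eq:deep}. If it is not, then \eqref{eq:lost} gives $-e\cdot w'>(s-d)/2\ge40c$. By \eqref{eq:iso} and \eqref{eq:rev},
\[ \zeta^2\alpha^2\gamma(F)^2\le\Prob(x\in D,\ y\in F)\le2\bPhi(40c)=o(\alpha^4).\qedhere \]
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:cover}}

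If $\gamma(F)\le\zeta\alpha$, take $S=\emptyset$ and $m=0$. Otherwise choose $u$ such that $D=F\cap\{h\le u\}$ has measure $\zeta\alpha$. This is possible because $h$ is a maximum of finitely many nonconstant affine functions and so has no atoms.

\emph{Choice of $m$.} If some unit vector $m$ satisfies
\[ \gamma\big(\{x\in D:\ m\cdot x>(1-\eps)c\}\big)>\zeta\gamma(D), \]
we take this $m$ and let $D'$ be the set on the left. If there is none, we take $m=0$ and $D'=D$. In both cases (ii) holds and $\gamma(D')\ge\zeta^2\alpha$.

From $\{y\in F:m\cdot y\ge-(1-15\eps)c\}$ we remove $D$, the set of Lemma~\ref{lem:high} and, if $m\ne0$, the set of Lemma~\ref{lem:cone} for the vector $-m$. The removed measure is at most $\zeta\alpha+o(\alpha)$. Call the remaining set $F'$.

\emph{Retention on $F'$.} Fix $y\in F'$, and let $D_y$ be the set of $x\in D'$ such that the leader of $y$ is not retained at $(x,u)$. We claim that $\gamma(D_y)\le\zeta\gamma(D')$ when $\alpha$ is below a bound that depends only on $\zeta$. There are three cases.

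If $y\in N^{\rm hi}$, then $h(y)\le10u$. Every $x\in D_y$ therefore satisfies $e\cdot x<d-s/10\le-5c$, and $\gamma(D_y)\le\bPhi(5c)=o(\alpha)$.

If $y\in N^{\rm lo}$, every $x\in D_y$ satisfies $-e\cdot x>c-d\ge(1-\eps)c$. When $m=0$, the claim follows from the choice of $m$.

If $y\in N^{\rm lo}$ and $m\ne0$, then $-e\cdot m<1-4\eps$ by the definition of $F'$, so $|m-e|^2<4(1-2\eps)$. Every $x\in D_y$ satisfies $(m-e)\cdot x>2(1-\eps)c$, and hence
\[ \gamma(D_y)\le\bPhi\Big(\frac{(1-\eps)c}{\sqrt{1-2\eps}}\Big)=o(\alpha), \]
because $(1-\eps)^2>1-2\eps$. This proves the claim.

\emph{Choice of $S$.} By Fubini's theorem there is $x\in D'$ with $\gamma(\{y\in F':x\in D_y\})\le\zeta\gamma(F')$. Put $S=S(x,u)$. For every other $y\in F'$, the leader $a$ is retained at $(x,u)$ and $v_a\cdot y\ge h(y)>u$, so $y\in S$. This proves (i). \qed

\subsection*{Proof of Theorem~\ref{thm:first}}

Taking $\theta=0$ shows that $\Psi(\alpha)\ge\alpha$. By Lemma~\ref{lem:far}, $\gamma(E\setminus N)=o(\alpha)$. Since $\zeta$ can be taken arbitrarily small, it suffices to prove that
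\begin{equation}\label{eq:goal}
(1-\zeta)\gamma(N)\le\alpha+2R+o(\alpha),\qquad R=\zeta\alpha+\zeta\gamma(N),
\end{equation}
for this gives $\limsup_{\alpha\to0}\Psi(\alpha)/\alpha\le(1+2\zeta)/(1-3\zeta)$. We shall use the fact that, for a symmetric set $S$ and any set $H$,
\begin{equation}\label{eq:sym}
\gamma(H\cup-H)\le\gamma(S)+2\gamma(H\setminus S).
\end{equation}

\emph{The first set.} Apply Lemma~\ref{lem:cover} to $N$, and let $S_1$ and $m$ be the resulting set and vector. If $m=0$, then $\gamma(N)\le\alpha+R+o(\alpha)$, and \eqref{eq:goal} holds.

Let $m\ne0$ and $\Delta=\zeta c/2$. The $k=1/\zeta$ bands $\{(i-1)\Delta\le|m\cdot y|<i\Delta\}$, $1\le i\le k$, are disjoint, so one of them meets $N$ in a set of measure at most $\zeta\gamma(N)$. For this $i$, put $p=i\Delta\le c/2$ and
\[ N_+=N\cap\{m\cdot y\ge p\},\qquad N_-=N\cap\{m\cdot y\le-p\},\qquad N_0=N\cap\{|m\cdot y|<p-\Delta\}. \]
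These three sets have total measure at least $(1-\zeta)\gamma(N)$. On $N_+\cup N_0$ we have $m\cdot y\ge-c/2$. Hence Lemma~\ref{lem:cover}(i) and \eqref{eq:sym} give
\begin{equation}\label{eq:one}
2\gamma(N_+)+\gamma(N_0\cup-N_0)\le\alpha+2R+o(\alpha).
\end{equation}

\emph{The second set.} Apply Lemma~\ref{lem:cover} to $N'=N_-\cup(N_0\cap-N_0)$, and let $S_2$ and $m'$ be the resulting set and vector. With $\eta=15\eps$, let $H=\{y\in N':m'\cdot y\ge-(1-\eta)c\}$. We claim that
\begin{equation}\label{eq:claim}
\gamma(N_-\setminus H)=o(\alpha).
\end{equation}
This is trivial if $m'=0$. Otherwise let $P$ be the orthogonal projection onto the span of $m$ and $m'$. This span has dimension at most two, so
\begin{equation}\label{eq:plane}
\gamma\big(|Py|>(1+\eta)c\big)\le\exp\{-(1+\eta)^2c^2/2\}=o(\alpha).
\end{equation}
On the set $\Lambda=\{y:m'\cdot y>(1-\eta)c,\ |Py|\le(1+\eta)c\}$ we have
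\[ |Py-cm'|^2\le\big\{(1+\eta)^2-2(1-\eta)+1\big\}c^2\le5\eta c^2. \]
So $m\cdot y=m\cdot Py$ varies on $\Lambda$ by at most $2\sqrt{5\eta}\,c$, which is less than $\Delta$ by \eqref{eq:N}.

By Lemma~\ref{lem:cover}(ii) and \eqref{eq:plane}, the set $\Lambda$ meets $N'$ when $\alpha$ is small. Since $m\cdot y<p-\Delta$ on $N'$, we conclude that $m\cdot y<p$ throughout $\Lambda$. Now let $y\in N_-\setminus H$. Then $m\cdot(-y)\ge p$, so $-y\notin\Lambda$, although $m'\cdot(-y)>(1-\eta)c$. This forces $|Py|>(1+\eta)c$, and \eqref{eq:claim} follows from \eqref{eq:plane}.

For each $y\in N_0\cap-N_0$, at least one of $y$ and $-y$ lies in $H$. Thus $H\cup-H$ contains $N_0\cap-N_0$, and by \eqref{eq:claim} it contains $N_-\cup-N_-$ up to measure $o(\alpha)$. Lemma~\ref{lem:cover}(i) and \eqref{eq:sym} give
\begin{equation}\label{eq:two}
2\gamma(N_-)+\gamma(N_0\cap-N_0)\le\alpha+2R+o(\alpha).
\end{equation}

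\emph{Conclusion.} We have $\gamma(N_0\cup-N_0)+\gamma(N_0\cap-N_0)=2\gamma(N_0)$. Adding \eqref{eq:one} and \eqref{eq:two} and dividing by two therefore yields \eqref{eq:goal}. \qed

\subsection*{Proof of Proposition~\ref{prop:resamp}}

Passing to a subsequence, we may assume that each $\theta^{(n)}_j$ converges to a limit $\theta_j\in[-\infty,\infty]$. Let $J$ be the set of indices with a finite limit. The limiting marginal laws are continuous. Hence, with probability tending to one, none of the finitely many comparisons of $\pm X^{(n)}_j$ with a threshold changes when $\hat t_n(C)$ is replaced by $t(C)$.

With probability tending to one, every $j\notin J$ has $|X_j^{(n)}|>t(C_0)$ and receives the correct sign. By \eqref{eq:T}, the other decisions are then those of the procedure applied to $J$ alone. For large $n$, a claim with index in $J$ that is false for $\theta^{(n)}$ is also false for the limit. By convergence in law, the upper limit of the error probability is at most the error probability in the normal model restricted to $J$, and so at most $\Psi(\alpha)$.

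If $\theta^{(n)}=\theta$, then $J$ contains all indices and the sets of false claims coincide, which gives the second statement. \qed

\section{Proof for Section~\ref{sec:fixed}}

\subsection*{Proof of Theorem~\ref{thm:fixed}}

For $a=(j,\omega)\in\mathcal A$, let $E_a$ be the event that $H_1,\dots,H_{j-1}$ are rejected with true claims and that the claim $a$ is then made. A directional error occurs exactly on the union of the $E_a$.

Let $a=(j,\omega)$ and $a'=(j',\omega')$ be distinct false claims with $j\le j'$. On $E_a$ the hypothesis $H_j$ is rejected with the sign $\omega$. On $E_{a'}$ it is rejected with the sign $-\omega$. For $j=j'$ this holds because $\omega'=-\omega$, and for $j<j'$ because the claim made about $\theta_j$ is true.

\emph{(a).} We have $W_a>c\sigma_a$ on $E_a$ and $W_a<-c\sigma_a$ on $E_{a'}$. As $W_a/\sigma_a$ is $1$-Lipschitz, the $c$-neighbourhoods of the sets $E_a$ are pairwise disjoint.

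Discard the sets of measure zero. Since $\delta_a\ge0$, each of the others has measure $\gamma(E_a)=\bPhi(c+r_a)$ with $r_a\ge0$. By the isoperimetric inequality, its $c$-neighbourhood has measure at least $\bPhi(r_a)$, so $\sum_a\bPhi(r_a)\le1$. Log-concavity of $\bPhi$ gives $\bPhi(c+r)\bPhi(0)\le\bPhi(c)\bPhi(r)$ for $r\ge0$. Hence
\[ \sum_a\gamma(E_a)\le2\bPhi(c)\sum_a\bPhi(r_a)\le\alpha. \]

\emph{(b).} Let $c_\nu$ be the two-sided $t_\nu$ critical value. Given $\chi^2_\nu$, the procedure is that of (a) at the level $2\bPhi(c_\nu\sqrt{\chi^2_\nu/\nu})$. This level has expectation $\alpha$.

\emph{(c).} Represent the data by a $(\nu+1)\times K$ matrix with independent $N(0,\Sigma)$ rows, whose first row is $X-\theta$ and whose other rows have the Gram matrix $\nu\hat\Sigma$. Let $\xi_1,\dots,\xi_K$ be its columns. Multiplying it on the left by an independent uniform orthogonal matrix does not change its law. The statistics therefore have the joint law of
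\[ T_j=\frac{\sqrt\nu\,(\theta_j+g\cdot\xi_j)}{\{|\xi_j|^2-(g\cdot\xi_j)^2\}^{1/2}},\qquad1\le j\le K, \]
where $g$ is uniform on the unit sphere of $\R^{\nu+1}$ and independent of the $\xi_j$. We condition on the $\xi_j$ and regard the $E_a$ as subsets of the sphere.

For $a=(j,\omega)\in\mathcal A$, put $\psi_a=\arcsin(\omega\,g\cdot\xi_j/|\xi_j|)$ and $d_a=|\theta_j|/|\xi_j|$. Then $\omega T_j=\sqrt\nu(\sin\psi_a-d_a)/\cos\psi_a$. The angle $\psi_a$ is $1$-Lipschitz for the geodesic distance. Its density is proportional to $\cos^{\nu-1}$ on $(-\pi/2,\pi/2)$, so its tail function $\bar F$ is log-concave. Write $c_\nu=\sqrt\nu\tan\beta$ with $\beta\in(0,\pi/2)$, so that $\bar F(\beta)=\alpha/2$. Then
\[ \omega T_j>c_\nu\iff\sin(\psi_a-\beta)>d_a\cos\beta,\qquad\omega T_j<-c_\nu\iff\sin(\psi_a+\beta)<d_a\cos\beta. \]

If $E_a$ is nonempty, then $d_a<1$, and $\eta_a=\arcsin(d_a\cos\beta)$ lies in $[0,\pi/2-\beta)$. The first condition then implies $\psi_a>\eta_a+\beta$. The second implies $\psi_a<\eta_a-\beta$, because $\psi_a+\beta<\pi-\eta_a$. Hence each $E_a$ has measure at most $\bar F(\beta)$, and the $\beta$-neighbourhoods of these sets are pairwise disjoint.

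The isoperimetric inequality on the sphere, due to L\'evy and Schmidt \citep[see][\S2.1]{Ledoux2001}, says that the $\beta$-neighbourhood of a set of positive measure $\bar F(\beta+r)$ has measure at least $\bar F(r)$. The computation in (a) now applies with $\bar F$ and $\beta$ in place of $\bPhi$ and $c$. It bounds the conditional error probability by $2\bar F(\beta)=\alpha$. \qed

\end{document}
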